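\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Texp}{T_{\mathrm{Exp}}}
\newcommand{\hTexp}{\widehat{T}_{\mathrm{Exp}}}

\begin{document}

\title[A direct proof of the spinal change of measure]
{A direct proof of the spinal change of measure for branching processes with interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

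\begin{abstract}
We give a short proof of the Girsanov-type theorem of Medous, which describes an individual sampled from a structured population with interactions by means of a $\psi$-spine process. The population and the spine process have explicit densities with respect to one measure on finite lists of branching events, and the theorem is read from their ratio. The argument holds up to the explosion times and replaces the usual induction on the jumps by one application of the chain rule. It also gives the exact integrability condition under which the formula is true.
\end{abstract}
\maketitle

\section*{Introduction}

A spine is a distinguished line of descent along which the reproduction of a branching process is biased. The idea goes back to Kallenberg \cite{Ka} and to Chauvin and Rouault \cite{CR}. It took its present form with the size-biased trees of Lyons, Pemantle and Peres \cite{LPP} and their multitype version \cite{KLPP}. Its basic output is a change of measure, from which one obtains Many-to-One formulas and the law of a sampled lineage. See \cite{HH,Cl,Mar} for structured populations in continuous time.

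In these works the individuals evolve independently. Bansaye \cite{B} allowed interactions, for countably many types, by letting the weight $\psi$ that defines the bias depend on the whole population. Medous \cite{M} then treated traits in $\mathbb{R}^d$ that move along an interacting flow, with time-dependent rates. The main result of that paper, \cite[Theorem 2.1]{M}, expresses the joint law of the population and of a sampled individual through the $\psi$-spine process, up to explosion. Later developments include diffusive traits \cite{BMS}, a time-inhomogeneous spine for finitely many types and bounded rates \cite{Ku}, and genealogies of density-dependent populations \cite{AFS}.

The proofs in \cite{B,M} proceed by induction on the number of branching events. Each step compares two conditional expectations for test functions of product form, treats separately the events on and off the spine, and ends with a monotone class argument. A second argument then passes from the last event to a fixed time. The proof in \cite{BMS} extends that of \cite{M}. The other standard route to such formulas is a change of measure by an exponential martingale \cite{PR,HH}. There one must check the martingale property and then identify the transformed process. In the present generality this property fails when the spine process explodes, as we note after Corollary \ref{cor}.

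In this article we compare the two laws on whole trajectories. A trajectory of the population on $[0,t]$ is a finite list of branching events. A trajectory of the spine process is such a list together with one individual alive at time $t$. Both laws have a density with respect to the same measure on lists, and the chain rule for $\log\psi$ along one lineage turns the ratio of the densities into the weight of the theorem. The proof takes about a page and starts from the definition of the two processes. It involves no induction hypothesis, monotone class argument, martingale or localization, and the normalized offspring laws of the spine process are never needed.

The ingredients are classical. The density of a list of events is the likelihood of a marked point process, see \cite{J} and \cite[Section 7.3]{DVJ}. The cancellation of the bias along a spine is the mechanism of \cite{LPP,KLPP}, and the fact that a label records all the choices made by the spine is also used in \cite{CJ}. The identity \eqref{rates} and the chain rule between two events both appear in \cite[Appendix B]{M}, and the former already in \cite{B}. What we add is their use on an entire lineage at once, which removes the induction, and the sharp condition of Proposition \ref{prop}.

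\medskip
\noindent\textbf{Notation.}
The trait space $\X$ is a Borel subset of $\mathbb{R}^d$. Labels are finite words of positive integers, and $ui$ is the $i$-th child of $u$. A \emph{population} is a finite point measure
\[
\bar\nu=\sum_{u\in\G(\bar\nu)}\delta_{(u,x_u)},\qquad x_u\in\X,
\]
in which no label is a prefix of another. Its trait marginal is $\nu:=\sum_u\delta_{x_u}$, and $\langle\nu,f\rangle:=\int f\,\dd\nu$. An \emph{offspring} is a vector $\y=(y^1,\dots,y^n)\in\X^n$ with $n\geq0$, and we set $\nu^+(x,\y):=\nu-\delta_x+\sum_{i=1}^n\delta_{y^i}$. All the coefficients of the model are measurable.

\section{Definition of the population}\label{sec:model}

We recall the model of \cite{M}. The process $(\bar\nu_t)$ starts from a non-empty population $\bar z$, and $\G(t):=\G(\bar\nu_t)$ is the set of labels alive at time $t$. For $u\in\G(t)$ and $s\leq t$, let $X^u_s$ be the trait at time $s$ of the unique ancestor of $u$ alive at that time, which may be $u$ itself. Between branching events the labels do not change and the traits solve
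\[
\frac{\dd}{\dd s}X^u_s=\mu(X^u_s,\nu_s,s).
\]
This system is understood to define a measurable flow, with absolutely continuous trajectories in $\X$.

An individual of trait $x$ dies at rate $B(x,\nu,s)<\infty$. It leaves $n$ children with probability $p_n(x,\nu,s)$, and their traits have law $K_n(x,\nu,s,\y)\mathcal{M}_n(\dd\y)$. We collect these data in one kernel on the set of offspring,
\[
R(x,\nu,s,\dd\y):=B(x,\nu,s)\,p_n(x,\nu,s)\,K_n(x,\nu,s,\y)\,\mathcal{M}_n(\dd\y)\quad\text{on }\X^n,\ n\geq0.
\]
An \emph{event} is a pair $a=(u,\y)$ with $u\in\G(\bar\nu)$. It turns $\bar\nu$ into $\bar\nu^a:=\bar\nu-\delta_{(u,x_u)}+\sum_{i=1}^n\delta_{(ui,y^i)}$. The jump kernel of the population and its total mass are
\[
q_s(\bar\nu,\{u\}\times\dd\y):=R(x_u,\nu,s,\dd\y),\qquad \tau(\nu,s):=\langle\nu,B(\cdot,\nu,s)\rangle .
\]

The process is piecewise deterministic in the usual sense \cite{Da}. From its state at time $r$ it follows the flow, and
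\begin{equation}\label{rule}
\begin{aligned}
\Pb(\text{no jump in }(r,s])&=e^{-\int_r^s\tau_v\,\dd v},\\
\Pb(\text{first jump in }\dd s,\text{ of kind }\dd a)&=e^{-\int_r^s\tau_v\,\dd v}\,q_s(\bar\nu_{s-},\dd a)\,\dd s,
\end{aligned}
\end{equation}
where $\tau_v:=\tau(\nu_v,v)$ and $\bar\nu_{s-}$ are evaluated along the flow. After each jump the same rule applies from the new state. The limit of the jump times is the explosion time $\Texp$, which may be finite.

As is implicit in \cite{M}, total jump rates are understood to be integrable along the flow on bounded time intervals, both here and for the spine process below. Proposition \ref{prop} says exactly what happens without this convention.

\section{Results}\label{sec:results}

Let $\mathcal{D}$ be the set of weights $\psi(x,\nu,s)=F(x,\langle\nu,f(\cdot,s)\rangle,s)$, where $f$ is a real $\mathcal{C}^1$ function on $\X\times\mathbb{R}_+$ and $F$ is a positive $\mathcal{C}^1$ function on $\X\times\mathbb{R}\times\mathbb{R}_+$. The derivative of $\psi$ along the flow is
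\[
G\psi(x,\nu,s):=D_1F\cdot\mu(x,\nu,s)+D_3F+D_2F\int\big[\partial_xf(x',s)\cdot\mu(x',\nu,s)+\partial_sf(x',s)\big]\nu(\dd x'),
\]
where the derivatives of $F$ are taken at $(x,\langle\nu,f(\cdot,s)\rangle,s)$. For an atom $x$ of $\nu$, the operator of \cite{M} is
\begin{multline}\label{calG}
\mathcal{G}\psi(x,\nu,s):=G\psi(x,\nu,s)
+\int\Big[\sum_{i=1}^n\psi(y^i,\nu^+(x,\y),s)-\psi(x,\nu^+(x,\y),s)\Big]R(x,\nu,s,\dd\y)\\
+\iint\big[\psi(x,\nu^+(x',\y),s)-\psi(x,\nu,s)\big]R(x',\nu,s,\dd\y)\,\nu(\dd x').
\end{multline}
It is finite under the following hypothesis, which is implied by \cite[Assumption 2]{M}.

\begin{assumption}\label{ass}
For all $\nu$ and $s$, and all atoms $x,x'$ of $\nu$,
\[
\int\Big[\psi(x,\nu^+(x',\y),s)+\sum_{i=1}^n\psi(y^i,\nu^+(x',\y),s)\Big]R(x',\nu,s,\dd\y)<\infty .
\]
\end{assumption}

For $e\in\G(\bar\nu)$ we write $\psi(e,\bar\nu,s)$ for $\psi(x_e,\nu,s)$. The set of \emph{successors} of $e$ at an event $a=(u,\y)$, with $\y\in\X^n$, is
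\[
\mathcal{S}(e,a):=\{e\}\ \text{ if }u\neq e,\qquad \mathcal{S}(e,a):=\{e1,\dots,en\}\ \text{ if }u=e.
\]
The \emph{$\psi$-spine process} $(E_t,\bar\chi_t)$ consists of a population $\bar\chi_t$ and of a label $E_t\in\G(\bar\chi_t)$, whose trait is denoted by $Y_t$. It starts from $\bar\chi_0=\bar z$, with $E_0=e$ with probability $\psi(e,\bar z,0)/\langle z,\psi(\cdot,z,0)\rangle$. It follows the same flow as $(\bar\nu_t)$, and jumps
\begin{equation}\label{spine}
\text{from }(e,\bar\nu)\text{ to }(e',\bar\nu^a)\quad\text{at rate}\quad
\frac{\psi(e',\bar\nu^a,s)}{\psi(e,\bar\nu,s)}\,q_s(\bar\nu,\dd a),\quad\text{for each }e'\in\mathcal{S}(e,a).
\end{equation}
These are the rates in the generator $\widehat{\mathcal{L}}_\psi$ of \cite[Section 2]{M}, whose terms $u=e$ and $u\neq e$ are the two cases in the definition of $\mathcal{S}$. The total rate
\[
\widehat\tau(x_e,\nu,s):=\int\sum_{e'\in\mathcal{S}(e,a)}\frac{\psi(e',\bar\nu^a,s)}{\psi(e,\bar\nu,s)}\,q_s(\bar\nu,\dd a)
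\]
is finite by Assumption \ref{ass}. The process is defined by the rule \eqref{rule}, with the kernel \eqref{spine} and the rate $\widehat\tau$, up to its explosion time $\hTexp$.

On the event $\{\Texp>t,\ \G(t)\neq\emptyset\}$, let $U_t\in\G(t)$ be a sampled individual. Given the trajectory up to time $t$, it equals $u$ with probability $\pi_u(\bar\nu_t)$. We prove the following result, which is \cite[Theorem 2.1]{M}.

\begin{theorem}[Medous]\label{thm}
Let $\psi\in\mathcal{D}$ satisfy Assumption \ref{ass} and let $t\geq0$. For every non-negative measurable function $H$ of a label and of a trajectory on $[0,t]$,
\begin{multline}\label{main}
\E_{\bar z}\Big[\one_{\{\Texp>t,\ \G(t)\neq\emptyset\}}H\big(U_t,(\bar\nu_s,s\leq t)\big)\Big]\\
=\langle z,\psi(\cdot,z,0)\rangle\,\E_{\bar z}\Big[\one_{\{\hTexp>t\}}\,\xi\,H\big(E_t,(\bar\chi_s,s\leq t)\big)\Big],
\end{multline}
where
\[
\xi:=\frac{\pi_{E_t}(\bar\chi_t)}{\psi(Y_t,\chi_t,t)}\exp\Big(\int_0^t\frac{\mathcal{G}\psi}{\psi}(Y_s,\chi_s,s)\,\dd s\Big).
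\]
\end{theorem}

As in \cite{M}, a Many-to-One formula follows.

\begin{corollary}\label{cor}
Under the same hypotheses,
\begin{multline*}
\E_{\bar z}\Big[\one_{\{\Texp>t\}}\sum_{u\in\G(t)}\psi(X^u_t,\nu_t,t)\,H\big(u,(\bar\nu_s,s\leq t)\big)\Big]\\
=\langle z,\psi(\cdot,z,0)\rangle\,\E_{\bar z}\Big[\one_{\{\hTexp>t\}}\,e^{\int_0^t\frac{\mathcal{G}\psi}{\psi}(Y_s,\chi_s,s)\dd s}\,H\big(E_t,(\bar\chi_s,s\leq t)\big)\Big].
\end{multline*}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm} with uniform sampling to the function $\langle\nu_t,1\rangle\,\psi(X^u_t,\nu_t,t)\,H$.
\end{proof}

With $H=\exp(-\int_0^t\frac{\mathcal{G}\psi}{\psi}(X^u_s,\nu_s,s)\dd s)$, the left-hand side is the mean of the usual candidate for an additive martingale. The right-hand side is $\langle z,\psi(\cdot,z,0)\rangle\,\Pb_{\bar z}(\hTexp>t)$, which is not constant in $t$ when the spine process can explode.

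Our last statement shows that the argument proves \eqref{main} in every case where it is true.

\begin{proposition}\label{prop}
Drop the integrability convention of Section \ref{sec:model}, and suppose only that Assumption \ref{ass} holds and that the rule \eqref{rule} defines the two processes. Then \eqref{main} holds for every $H$ if and only if
\begin{equation}\label{cond}
\int_0^t\widehat\tau(X^{U_t}_s,\nu_s,s)\,\dd s<\infty\quad\text{almost surely on }\{\Texp>t,\ \G(t)\neq\emptyset\}.
\end{equation}
This condition does not follow from the finiteness of the rates at each point.
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm}}\label{sec:proofthm}

A \emph{history} is a finite list $\omega=((t_1,a_1),\dots,(t_k,a_k))$ with $k\geq0$ and $0<t_1<\dots<t_k\leq t$, in which each event $a_i$ concerns an individual alive just before $t_i$. Together with $\bar z$ and the flow, it determines a trajectory on $[0,t]$. In this proof $\bar\nu_s$, $\G(t)$ and $X^e_s$ are read as functions of $\omega$. On the histories of length $k$ we put the iterated measure
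\[
\mathfrak{m}(\dd\omega):=\prod_{i=1}^k q_{t_i}(\bar\nu_{t_i-},\dd a_i)\,\dd t_i ,
\]
the empty history having mass $1$. Set $Z:=\langle z,\psi(\cdot,z,0)\rangle$ and $\tau_s:=\tau(\nu_s,s)$. Given $e\in\G(t)$, let $\psi_s$, $G\psi_s$, $\mathcal{G}\psi_s$ and $\widehat\tau_s$ be the values of these functions at $(X^e_s,\nu_s,s)$.

\medskip
\noindent\textbf{The two densities.}
A process has an explosion time larger than $t$ exactly when its events in $[0,t]$ form a finite list. Multiply the probabilities \eqref{rule} of $k$ successive events and of no further event up to time $t$. The exponentials merge, so that on $\{\Texp>t\}$ the history of the population has $\mathfrak{m}$-density
\begin{equation}\label{rho}
\rho(\omega)=\exp\Big(-\int_0^t\tau_s\,\dd s\Big).
\end{equation}

A trajectory of the spine process is a history together with labels $e_0\in\G(0)$ and $e_i\in\mathcal{S}(e_{i-1},a_i)$, $1\leq i\leq k$. Each individual alive just after an event is the successor of exactly one individual alive just before it. Hence every $e\in\G(t)$ ends exactly one such sequence, the sequence of its ancestors, and along it the trait of the spine is $X^e_s$. The choice of $e_0$ has probability $\psi_0/Z$, and by \eqref{spine} the $i$-th jump has rate $(\psi_{t_i}/\psi_{t_i-})\,q_{t_i}(\bar\nu_{t_i-},\dd a_i)$. The same multiplication shows that on $\{\hTexp>t,\ E_t=e\}$ the history of the spine process has $\mathfrak{m}$-density
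\begin{equation}\label{rhohat}
\widehat\rho(\omega,e)=\frac{\psi_0}{Z}\prod_{i=1}^k\frac{\psi_{t_i}}{\psi_{t_i-}}\,\exp\Big(-\int_0^t\widehat\tau_s\,\dd s\Big),\qquad e\in\G(t).
\end{equation}

\medskip
\noindent\textbf{Their ratio.}
Between events, $s\mapsto\log\psi_s$ is absolutely continuous with derivative $G\psi_s/\psi_s$, by the chain rule. Its increment over $[0,t]$ is therefore the sum of its jumps plus the integral of this derivative:
\begin{equation}\label{chain}
\psi_t=\psi_0\prod_{i=1}^k\frac{\psi_{t_i}}{\psi_{t_i-}}\,\exp\Big(\int_0^t\frac{G\psi_s}{\psi_s}\,\dd s\Big).
\end{equation}
Next, for any population $\bar\nu$ and any $v\in\G(\bar\nu)$, take $x=x_v$ in \eqref{calG} and write the integral against $\nu(\dd x')$ as a sum over $u\in\G(\bar\nu)$. The term $\psi(x_v,\nu^+(x_v,\y),s)$ is integrable by Assumption \ref{ass}. It occurs with a minus sign in the first integral and with a plus sign for $u=v$. Cancelling it leaves, at the point $(x_v,\nu,s)$,
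\begin{equation}\label{rates}
\mathcal{G}\psi-G\psi=\int\Big[\sum_{v'\in\mathcal{S}(v,a)}\psi(v',\bar\nu^a,s)-\psi(v,\bar\nu,s)\Big]q_s(\bar\nu,\dd a)=(\widehat\tau-\tau)\,\psi .
\end{equation}

Let $\xi(\omega,e)$ be the value of $\xi$ on the trajectory of the spine process given by $(\omega,e)$. Inserting \eqref{chain} in \eqref{rhohat}, and then using \eqref{rates}, we obtain
\begin{equation}\label{ratio}
Z\,\xi(\omega,e)\,\widehat\rho(\omega,e)
=\pi_e(\bar\nu_t)\exp\Big(\int_0^t\Big[\frac{\mathcal{G}\psi_s-G\psi_s}{\psi_s}-\widehat\tau_s\Big]\dd s\Big)
=\pi_e(\bar\nu_t)\,\rho(\omega).
\end{equation}
Multiply by $H(e,(\bar\nu_s,s\leq t))$, sum over $e\in\G(t)$ and integrate against $\mathfrak{m}$. All terms are non-negative. By \eqref{rhohat}, the first member of \eqref{ratio} gives the right-hand side of \eqref{main}. By \eqref{rho}, the last member gives the left-hand side, since an extinct population contributes an empty sum. \qed

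\begin{remark}
The product form of $R$ was not used, so $R$ may be any finite kernel. The form of $\psi$ was only used in \eqref{chain}. Any positive measurable weight with $\widehat\tau<\infty$ that is absolutely continuous along the flow will do, with $\mathcal{G}\psi$ defined by \eqref{rates}. The sampling probabilities may also depend on the whole trajectory. With constant traits in a countable set, the same proof thus gives \cite[Theorem 1]{B}.
\end{remark}

\subsection{Proof of Proposition \ref{prop}}

Formulas \eqref{rho} and \eqref{rhohat} remain valid with $e^{-\infty}=0$, and \eqref{chain} and \eqref{rates} are unaffected. Let $I(\omega,e):=\int_0^t\widehat\tau_s\,\dd s$. The pairs with $I=\infty$ have $\widehat\rho=0$, so they are negligible for the spine process. If $I<\infty$, then $\int_0^t\mathcal{G}\psi_s/\psi_s\,\dd s$ is well defined in $[-\infty,\infty)$ by \eqref{rates}. In this case \eqref{ratio} holds, all its members being zero when $\int_0^t\tau_s\,\dd s=\infty$. Hence the right-hand side of \eqref{main} equals the left-hand side with the extra factor $\one_{\{I<\infty\}}$ in the expectation. This shows that \eqref{cond} is sufficient, and the choice $H\equiv1$ shows that it is necessary.

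For the last assertion, take a single trait value, one ancestor, $\mu=0$, $B=1$ and $\psi=1$. Let an individual dying at time $s$ leave $n(s)$ children, where $n(s)=\lceil1/(1-s)\rceil$ for $s<1$ and $n(s)=1$ for $s\geq1$. Both Assumption \ref{ass} and \cite[Assumption 2]{M} hold, and $\widehat\tau(x,\nu,s)=n(s)+\langle\nu,1\rangle-1$. Since $\int_r^1n(s)\,\dd s=\infty$ for all $r<1$, the spine process started at any time $r<1$ jumps before time $1$ almost surely, so $\hTexp\leq1$. The population, on the other hand, has no event in $[0,1]$ with probability $e^{-1}$. For $t=1$ and $H\equiv1$, the left-hand side of \eqref{main} is thus at least $e^{-1}$, while the right-hand side is zero. \qed

\begin{thebibliography}{99}

\bibitem{AFS} M. Andr\'e, F. Foutel-Rodier and E. Schertzer, Moments of density-dependent branching processes and their genealogy, arXiv:2509.05231 (2025).

\bibitem{B} V. Bansaye, Spine for interacting populations and sampling, \emph{Bernoulli} 30 (2024), 1555--1585; arXiv:2105.03185.

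\bibitem{BMS} S. Billiard, C. Medous and C. Smadi, Spinal study of a population model for colonial species with interactions and environmental noise, arXiv:2501.17608 (2025).

\bibitem{CR} B. Chauvin and A. Rouault, KPP equation and supercritical branching Brownian motion in the subcritical speed area. Application to spatial trees, \emph{Probab. Theory Related Fields} 80 (1988), 299--314.

\bibitem{CJ} D. Cheek and S. G. G. Johnston, Ancestral reproductive bias in branching processes, arXiv:2205.13875 (2022).

\bibitem{Cl} B. Cloez, Limit theorems for some branching measure-valued processes, \emph{Adv. in Appl. Probab.} 49 (2017), 549--580.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes, Vol. I}, 2nd ed., Springer, 2003.

\bibitem{Da} M. H. A. Davis, \emph{Markov Models and Optimization}, Chapman \& Hall, 1993.

\bibitem{HH} R. Hardy and S. C. Harris, A spine approach to branching diffusions with applications to $L^p$-convergence of martingales, in \emph{S\'eminaire de Probabilit\'es XLII}, Springer, 2009, 281--330.

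\bibitem{J} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, \emph{Z. Wahrsch. Verw. Gebiete} 31 (1975), 235--253.

\bibitem{Ka} O. Kallenberg, Stability of critical cluster fields, \emph{Math. Nachr.} 77 (1977), 7--43.

\bibitem{Ku} M. Kubasch, Empirical distribution of ancestral lineages in populations with density-dependent interactions, arXiv:2503.00849 (2025).

\bibitem{KLPP} T. Kurtz, R. Lyons, R. Pemantle and Y. Peres, A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes, in \emph{Classical and Modern Branching Processes}, Springer, 1997, 181--185.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{Mar} A. Marguet, Uniform sampling in a structured branching population, \emph{Bernoulli} 25 (2019), 2649--2695.

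\bibitem{M} C. Medous, Spinal constructions for continuous type-space branching processes with interactions, arXiv:2309.15449 (2023).

\bibitem{PR} Z. Palmowski and T. Rolski, A technique for exponential change of measure for Markov processes, \emph{Bernoulli} 8 (2002), 767--785.

\end{thebibliography}

\end{document}
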